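\documentclass[11pt]{amsart}
\usepackage{amssymb, amsthm, amsmath, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\co}{\colon\thinspace}

\begin{document}

\title[The number of triangulated manifolds]
{Random orderings and the number of triangulated manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d\ge4$ we show that the number of triangulated $d$-manifolds with at
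most $N$ facets is $N^{N/((d-1)(d+2))+o(N)}$ if the vertex degrees are bounded
by a small power of $N$, and that almost all of these manifolds have nearly the
largest possible first Betti number. With no condition on the degrees we obtain
the upper bound $N^{4N/(d+2)+o(N)}$, which applies in particular to spheres.
Lowering the order of this exponent in $d$ is equivalent to the weak form of
Gromov's problem on the number of triangulated spheres, which we leave open.
\end{abstract}

\maketitle

\section{Introduction}

Let $S_d(N)$ denote the number of isomorphism classes of combinatorial
$d$-spheres with at most $N$ facets. By a theorem of Tutte \cite{Tu}, $S_2(N)$
grows exponentially. Whether the same holds for $d\ge3$ is a problem which comes
from discrete quantum gravity and was put forward by Gromov \cite{Gr}. Its weak
form asks whether $S_d(N)=N^{o(N)}$. The subject of this paper is the companion
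problem of counting the triangulations of all closed $d$-manifolds together.

A \emph{pseudomanifold} is a pure simplicial complex with connected dual graph
in which every face of codimension one lies in exactly two facets. A
\emph{manifold} will always be a closed connected combinatorial manifold. The
\emph{degree} $\deg F$ of a face $F$ is the number of facets containing it. Let
$P_d(N)$ and $M_d(N)$ be the numbers of isomorphism classes of $d$-dimensional
pseudomanifolds and manifolds with at most $N$ facets, and let $M_d(N;L)$ count
those of the manifolds in which every vertex has degree at most $L$. Put
$$
\ka_d=\frac1{(d-1)(d+2)},\qquad \theta_d=\frac{120}{(d-1)\,(d+2)!}.
$$
Under a bound on the degrees we solve the counting problem to leading order.

\begin{thm}\label{intro1}
Let $d\ge4$, and let $L=L(N)$ tend to infinity with $L\le N^{\theta_d}$. Then
$$M_d(N;L)=N^{(\ka_d+o(1))N}.$$
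For every $\ep>0$ there is a $c>0$ such that for large $N$ all but a fraction
$N^{-cN}$ of these manifolds have at most $\ep N$ vertices and have first Betti
number between $(\ka_d-\ep)N$ and $\ka_dN+1$.
\end{thm}

For example, there are $N^{N/18+o(N)}$ four-dimensional manifolds with at most
$N$ facets and with vertex degrees at most $N^{1/18}$, and the proportion of
simply connected ones among them is superexponentially small. Sharper versions
of the two bounds are Theorem~\ref{upper} and Proposition~\ref{lower}. The upper
bound comes from reassembling a manifold from its vertex links in a random
order, see Theorem~\ref{weight}.

When the degrees are arbitrary, we order the facets instead of the vertices. Let
$$p_d=\limsup_{N\to\infty}\frac{\log P_d(N)}{N\log N},$$
and define $m_d$ and $s_d$ from $M_d$ and $S_d$ in the same way. Thus
$s_d\le m_d\le p_d$. Naming one vertex for each edge of a spanning tree of the
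dual graph gives $p_d\le1$. We determine the order of $p_d$.

\begin{thm}\label{intro2}
For $d\ge2$ we have $1/d\le p_d\le 4/(d+2)$. In particular
$$S_d(N)\le M_d(N)\le N^{4N/(d+2)+o(N)}.$$
\end{thm}

We do not solve Gromov's problem, even in its weak form. In fact, this weak form
is exactly what is needed to remove the degree condition from the formula of
Theorem~\ref{intro1} in all dimensions, or to lower the order of the exponent for
manifolds in Theorem~\ref{intro2}.

\begin{thm}\label{intro3}
The following statements are equivalent.
\begin{enumerate}[\rm (1)]
\item $S_d(N)=N^{o(N)}$ for every $d\ge3$.
\item $M_d(N)=N^{(\ka_d+o(1))N}$ for every $d\ge4$.
\item $\liminf_{d\to\infty}d\,m_d=0$.
\end{enumerate}
\end{thm}

The closest earlier results known to us are these.
\begin{itemize}
\item
Exponential bounds hold for special classes of triangulations, notably the
locally constructible ones, which include all shellable spheres \cite{DJ, BZ}.
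See \cite{DP} for recent work on $3$-spheres.
\item
For \emph{coloured} triangulations, a different model in which faces need not be
determined by their vertices, upper bounds on the number of spheres were proved
in \cite{Ri, CP}. Chapuy and Perarnau \cite{CP} showed that the exponent for
coloured $3$-manifolds is $1/6$. For $d\ge4$ they obtained upper and lower bounds
which do not match. We know of no earlier determination of an exponent of this
kind in dimensions $d\ge4$, and of no earlier upper bound on $s_d$ or $m_d$ which
tends to zero with $d$.
\item
The constant $\ka_d$ is familiar from the lower bound theorem: the first Betti
number of a $d$-manifold with $N$ facets is at most $\ka_dN+1$, see
\cite{Ka, NS, Mu}. Averaging over the orderings of the vertices is the method of
$\mu$-numbers of \cite{BD, Mu}, which Murai and Novik \cite{MN} used to bound the
number of generators of the fundamental group. We use the same averaging to bound
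the number of triangulations.
\end{itemize}

The statements on reconstruction from links are collected in \S2, and the
counting results in \S3. Their proofs occupy \S4 and \S5, respectively.

\subsection*{Conventions}
Complexes are finite abstract simplicial complexes, and $f_i$ is the number of
$i$-dimensional faces. Spheres are combinatorial spheres. We write $\De[W]$ for
the subcomplex induced on a set $W$ of vertices, and $b_i$ for the rational Betti
numbers, with $b_0(\emptyset)=0$. The letter $C$ stands for constants which depend
only on the dimension and may change from line to line. An isomorphism of
$d$-dimensional pseudomanifolds is determined by the image of one ordered facet.
Hence a pseudomanifold with $N$ facets has at most $(d+1)!\,N$ automorphisms.

\section{Reconstructing a manifold from its vertex links}

\begin{defn}
The \emph{excess} of a manifold $\De$ of dimension $d\ge2$ is
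$$x(\De)=f_d-df_0+(d-1)(d+2).$$
For $d\ge3$ we also put
$$
a(\De)=1+\frac{2f_1-2(d+1)f_0}{(d+1)(d+2)},\qquad
X(\De)=\sum_v x(\lk v).
$$
\end{defn}

In the usual notation $a=g_2/\binom{d+2}2$. The excess of a $2$-sphere is zero by
Euler's formula. For $d\ge3$, double counting gives
$$X(\De)=(d+1)f_d-2(d-1)f_1+(d-2)(d+1)f_0,$$
which can be rewritten as
\begin{equation}\label{identity}
\ka_d\,x(\De)=a(\De)+\frac{\ka_d}{d+1}X(\De).
\end{equation}

\begin{prop}\label{betti}
Let $\De$ be a manifold of dimension $d\ge3$.
\begin{enumerate}[\rm (1)]
\item We have $b_1(\De)\le a(\De)$. The numbers $a(\De)$, $x(\De)$ and $X(\De)$
are non-negative, and $a(\De)\le\ka_df_d+1$.
\item If $d\ge4$, then $b_1(\De)\ge a(\De)-X(\De)$.
\end{enumerate}
\end{prop}

Part (1) is known \cite{Ka, NS, Mu}. We include it because it drops out of the
computation needed for (2).

\begin{defn}
A \emph{weight} on a set of isomorphism classes of complexes is a positive
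function whose values have sum at most $1$.
\end{defn}

At most $1/t$ classes can have weight at least $t$, so weights give upper bounds.
The next theorem constructs them by induction on the dimension.

\begin{thm}\label{weight}
Let $d\ge3$, and let $\pi$ be a weight on the $(d-1)$-spheres. For a suitable
constant $C$ the function
$$\De\longmapsto C^{-f_d}\,f_d^{\,-a(\De)}\prod_v\pi(\lk v)$$
is a weight on the $d$-manifolds.
\end{thm}

\begin{cor}\label{excess}
Let $d\ge3$ and $c_d=(d+1)!/240$. There is a weight $\pi_d$ on the $d$-manifolds
such that $\pi_d(\De)\ge C^{-f_d}f_d^{\,-c_dx(\De)}$.
\end{cor}

\section{Growth of the number of triangulations}

Fix $N$. For a $d$-manifold $\De$ with at most $N$ facets define its
\emph{defect} to be
$$D(\De)=(N-f_d)+df_0+\frac{X(\De)}{2d+2}.$$
The three summands are non-negative.

\begin{thm}\label{upper}
Let $d\ge4$ and $\de\ge0$. The number of $d$-manifolds with at most $N$ facets,
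vertex degrees at most $N^{\theta_d}$ and defect at least $\de N$ is at most
$C^NN^{\ka_d(1-\de)N}$.
\end{thm}

\begin{prop}\label{lower}
For $d\ge4$ and $\ep>0$ there is an $L$ such that
$M_d(N;L)\ge N^{(\ka_d-\ep)N}$ for all large $N$.
\end{prop}

The influence of vertices of large degree is controlled by the exponents of the
spheres.

\begin{prop}\label{compare}
For $3\le e<d$ we have
$$\frac{s_e}{d-e+1}\le s_d\le m_d\le\ka_d+(d+1)s_{d-1}.$$
\end{prop}

\subsection{Pseudomanifolds}

The following two statements together give Theorem~\ref{intro2}.

\begin{thm}\label{pseudoupper}
For $d\ge2$ and $N\ge2$ we have $P_d(N)\le(C\log N)^N\,N^{4N/(d+2)}$.
\end{thm}

\begin{prop}\label{pseudolower}
For $d\ge2$ we have $P_d(N)\ge N^{N/d-o(N)}$.
\end{prop}

\begin{rem}
Every triangulation of a closed connected topological manifold is a
pseudomanifold. Thus Theorem~\ref{pseudoupper} also covers the triangulations
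which are not combinatorial.
\end{rem}

\section{Ordering the vertices}

We need the following bound on the number of components of induced subcomplexes.
It is due to Migliore and Nagel \cite{MiNa} for boundaries of polytopes and to
Murai \cite{Mu} in general. We recall how it follows from generic rigidity.

\begin{lem}\label{components}
Let $S$ be a sphere of dimension $e\ge2$ with $m$ vertices. Then for $j\ge0$
\begin{equation}\label{murai}
\sum_{|W|=j}\bigl(b_0(S[W])-1\bigr)\le(j-1)\binom{m-e-1}{j}.
\end{equation}
Consequently, if $W$ contains each vertex independently with probability $t$, then
\begin{equation}\label{expect}
\E\bigl(b_0(S[W])-1\bigr)\le(1-t)^{e+1}\bigl((m-e-1)t-1\bigr).
\end{equation}
\end{lem}

\begin{proof}
The cases $j=0,1$ of \eqref{murai} are trivial, so let $j\ge2$. Let $I$ be the
Stanley--Reisner ideal of $S$ over $\R$, and let $V$ be the space of linear forms.
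By Hochster's formula, the left side of \eqref{murai} is the dimension of the
space $Z(I)$ of Koszul cycles in $\Lambda^{j-2}V\otimes I_2$.

Suppose that multiplication by $\ell\in V$ is injective on the linear part of the
quotient by $I$. Then reduction modulo $\ell$ is injective on $I_2$. A cycle which
reduces to zero is therefore of the form $\ell\wedge z$ with
$z\in\Lambda^{j-3}V'\otimes I_2$, where $V'$ is a complement of $\ell$. The
component of its boundary in $\Lambda^{j-3}V'\otimes I_3$ is $\ell z$, so $z=0$.
Thus $Z(I)$ embeds in the corresponding space for the reduction of $I$ modulo
$\ell$.

We can perform this reduction $e+2$ times. The first $e+1$ steps are possible
because $S$ is Cohen--Macaulay. The last one is possible because the graph of $S$
is generically rigid in $\R^{e+1}$, see \cite{Ka} and its algebraic translation
in \cite{Le}. Hence $\dim Z(I)$ is at most the corresponding dimension for the
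square of the maximal ideal in $m-e-2$ variables, which is
$(j-1)\binom{m-e-1}j$.

To get \eqref{expect}, multiply \eqref{murai} by $t^j(1-t)^{m-j}$ and sum over $j$.
\end{proof}

Now order the vertices of a $d$-manifold $\De$. For a nonempty face $F$ let
$\lk_<F$ be the subcomplex of $\lk F$ induced on the vertices which precede all
the vertices of $F$. Put
$$
\mu=\sum_{v}\bigl(b_0(\lk_<v)-1\bigr),\qquad
\nu=\sum_{uv}\bigl(b_0(\lk_<uv)-1\bigr),
$$
where the sums run over the vertices and over the edges, respectively.

\begin{lem}\label{average}
For a uniformly random ordering we have $\E\mu\le a(\De)-1$ if $d\ge3$, and
$-f_0-\E\nu\ge a(\De)-1-X(\De)$ if $d\ge4$.
\end{lem}

\begin{proof}
Order the vertices by independent uniform times in $[0,1]$. If $\lk v$ has $m$
vertices, then by \eqref{expect} the expected contribution of $v$ to $\mu$ is at
most
$$\int_0^1(1-t)^d\bigl((m-d)t-1\bigr)\,dt=\frac{m-2(d+1)}{(d+1)(d+2)}.$$
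The numbers $m$ add up to $2f_1$, which gives the first claim.

Let $d\ge4$. The smaller of the times of $u$ and $v$ has density $2(1-t)$. If
$\lk uv$ has $m$ vertices, then the expected contribution of $uv$ to $\nu$ is at
most
$$\int_0^12(1-t)^d\bigl((m-d+1)t-1\bigr)\,dt=\frac{2(m-2d-1)}{(d+1)(d+2)}.$$
These numbers $m$ add up to $3f_2$. Put
$$G=\sum_v\binom{d+1}2a(\lk v)=3f_2-2df_1+\binom{d+1}2f_0 .$$
Then
$$
-f_0-\E\nu\ge-f_0-\frac{6f_2-2(2d+1)f_1}{(d+1)(d+2)}
=a(\De)-1-\frac{2G}{(d+1)(d+2)}.
$$
It remains to see that $G\le X(\De)$. By \eqref{identity} and
Proposition~\ref{betti}\,(1), whose proof below uses only the first claim, we have
$$x(\lk v)\ge(d-2)(d+1)\,a(\lk v)\ge\binom{d+1}2a(\lk v)\ge0 .$$
Summing over $v$ gives $0\le G\le X(\De)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{betti}]
Suppose that a cone is attached to a complex along a possibly empty subcomplex
$A$. By the Mayer--Vietoris sequence, $b_1-b_0$ increases by at most $b_0(A)-1$
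and by at least $b_0(A)-1-b_1(A)$. Building $\De$ one vertex at a time, we get
\begin{equation}\label{morse}
\sum_v\bigl(b_0(\lk_<v)-1-b_1(\lk_<v)\bigr)\le b_1(\De)-1\le\mu .
\end{equation}
The right inequality and the first claim of Lemma~\ref{average} give
$0\le b_1(\De)\le a(\De)$. By \eqref{identity} and induction on the dimension,
starting from the $2$-spheres, $X(\De)$ and $x(\De)$ are non-negative. Then
$a(\De)\le\ka_dx(\De)\le\ka_df_d+1$. This proves (1).

Building $\lk_<v$ one vertex at a time, we get
$$b_1(\lk_<v)-b_0(\lk_<v)\le\sum_{u}\bigl(b_0(\lk_<uv)-1\bigr),$$
where $u$ runs over the neighbours of $v$ which precede $v$. So the left
inequality in \eqref{morse} gives $b_1(\De)-1\ge-f_0-\nu$. Now (2) follows from
the second claim of Lemma~\ref{average}.
\end{proof}

\begin{lem}\label{assemble}
Let $d\ge3$, and let $L_1,\dots,L_n$ be $(d-1)$-spheres with $(d+1)N$ facets in
total. The manifolds $\De$ with vertex set $\{1,\dots,n\}$ and $\lk i\cong L_i$ for
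all $i$ have a common value $a$ of $a(\De)$, and there are at most
$C^NN^{n+a-1}$ of them.
\end{lem}

\begin{proof}
The spheres determine $f_0$ and $f_1$, hence $a$. Call a vertex of one of the
$L_i$ a \emph{port}. There are $2f_1\le d(d+1)N$ ports.

Given $\De$, choose isomorphisms $\phi_i\co L_i\to\lk i$. An edge $ij$ corresponds
to the two ports $p=\phi_i^{-1}(j)$ and $q=\phi_j^{-1}(i)$. The \emph{record} of
this edge consists of these two ports together with the isomorphism
$$\phi_j^{-1}\phi_i\co\lk_{L_i}p\to\lk_{L_j}q .$$
The isomorphism is determined by the image of one ordered facet. So once $p$ is
given, the record is determined by an ordered facet of one of the spheres, with
$q$ as its first vertex. This leaves at most $(d+1)!\,N$ possibilities. The
records of all the edges determine the maps $\phi_i$ and hence $\De$.

If $uvw$ is a triangle of $\De$, then the records of $uv$ and $uw$ determine the
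record of $vw$. Indeed, the existence of the triangle is visible in $L_u$, where
the ports of $uv$ and $uw$ are adjacent. Choose a facet of $L_u$ containing both.
It represents a facet $\si$ of $\De$. The two given records identify the facets of
$L_v$ and $L_w$ which represent $\si$, and tell us which of their vertices
represent the same vertex of $\si$. This yields the two ports of $vw$ and the
image of one ordered facet under the corresponding isomorphism.

By Lemma~\ref{average} there is an ordering of the vertices with $\mu\le a-1$. For
every vertex $v$ and every component of $\lk_<v$ select one edge from $v$ to this
component. We have selected $n+\mu$ edges, and we claim that the triangle rule
produces all the records from theirs. Assume that the records of the edges between
the vertices preceding $v$ have been produced. If $uw$ is an edge of $\lk_<v$, then
the rule derives the record of $vw$ from those of $uv$ and $uw$. Starting from the
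selected edges, we reach every edge from $v$ to an earlier vertex. The claim
follows by induction on $v$.

The rule refers only to the spheres $L_i$ and to records already known. Thus $\De$
is determined by a set of ports, one for each selected edge, together with their
records. There are at most $2^{d(d+1)N}$ sets of ports. Since
$n+\mu\le\min\{f_1,n+a-1\}$, each set has at most $C^NN^{n+a-1}$ systems of
records.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weight}]
Fix $n$ and $N$. An isomorphism class of manifolds with $n$ vertices and $N$
facets has at least $n!/((d+1)!\,N)$ representatives on $\{1,\dots,n\}$. Group the
representatives according to the sequence of the isomorphism classes of their
vertex links. By Lemma~\ref{assemble}, summing over these isomorphism classes of
manifolds gives
$$
\sum_\De N^{-a(\De)}\prod_v\pi(\lk v)
\le\frac{(d+1)!\,N}{n!}\,C^NN^{n-1}\sum_{L_1,\dots,L_n}\prod_{i=1}^n\pi(L_i).
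$$
The last sum is at most $1$, and $N^n/n!\le \exp N$. Since $n\le N+d$, the sum over
all the manifolds with $N$ facets is at most $C^N$. Doubling $C$ and summing over
$N$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{excess}]
By \cite{Tu}, the function $C^{-f_2}$ is a weight on the $2$-spheres for a suitable
$C$. Define $\pi_3,\pi_4,\dots$ by applying Theorem~\ref{weight} repeatedly. For
$d=3$ we have $X=0$ and hence $a=x/10=c_3x$. For $d\ge4$ the vertex links have at
most $f_d$ facets each and $(d+1)f_d$ facets in total. So by induction
$$\pi_d(\De)\ge C^{-f_d}f_d^{\,-a(\De)-c_{d-1}X(\De)}.$$
Since $c_d=(d+1)c_{d-1}$ and $c_d\ge\ka_d$, equation \eqref{identity} gives
$a+c_{d-1}X\le c_dx$.
\end{proof}

\section{Counting the triangulations}

\begin{proof}[Proof of Theorem~\ref{upper}]
Apply Theorem~\ref{weight} to the weight $\pi_{d-1}$ of Corollary~\ref{excess}. A
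manifold with at most $N$ facets and vertex degrees at most $N^{\theta_d}$ receives
weight at least $C^{-N}N^{-a-\theta_dc_{d-1}X}$. We have chosen $\theta_d$ so that
$\theta_dc_{d-1}=\ka_d/(2d+2)$. By \eqref{identity},
\begin{equation}\label{defect}
a+\frac{\ka_d}{2d+2}X=\ka_d(f_d-df_0)+1-\frac{\ka_d}{2d+2}X=\ka_d(N-D)+1 .
\end{equation}
Thus every manifold in question has weight at least $C^{-N}N^{-\ka_d(1-\de)N}$.
\end{proof}

Both of our lower bounds start from the manifolds $K_n$ of K\"uhnel \cite{Ku}. For
$n\ge2d+3$ the $d$-manifold $K_n$ has vertex set $\Z/n$ and the $dn$ facets
$$\{i,i+1,\dots,i+d+1\}-\{i+j\},\qquad i\in\Z/n,\quad1\le j\le d .$$
Every vertex of $K_n$ has at most $2d+2$ neighbours.

\begin{proof}[Proof of Proposition~\ref{lower}]
We first build a single manifold with many handles and few facets. Then we count
its covers, as is done for hyperbolic manifolds in \cite{BGLM}.

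A \emph{tiling} of a manifold is a partition of its vertex set into facets. Two
tiles are \emph{adjacent} if an edge joins them. Fix $R\ge2$, take an even
$m>8R(d+1)^4$, and let $n=(d+1)m$. The translates of
$$\{0,\dots,d+1\}-\{d\}\quad\text{and}\quad\{d,\dots,2d+1\}-\{d+1\}$$
by the multiples of $2d+2$ form a tiling $\mathcal A$ of $K_n$. Its translate
$\mathcal B=\mathcal A+1$ is a tiling which shares no facet with $\mathcal A$.

For $r=1,\dots,R$ we construct a manifold $Q_r$ on $n$ vertices, each having at
most $2r(d+1)$ neighbours, together with a tiling $\mathcal T_r$. Let $Q_1=K_n$ and
$\mathcal T_1=\mathcal B$. Suppose that $Q_r$ is given. The adjacency graphs of
$\mathcal T_r$ and $\mathcal A$ have $m$ vertices each, and their maximal valences
are at most $2r(d+1)^2$ and $2(d+1)^2$. By the theorem of Sauer and Spencer
\cite{SS}, two graphs on $m$ vertices can be placed edge-disjointly on the same
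vertex set if twice the product of their maximal valences is less than $m$. So
there is a bijection $\mathcal A\to\mathcal T_r$ which sends adjacent tiles to
non-adjacent ones. Lift it to a bijection of the vertex sets, and let $K'$ be the
resulting copy of $K_n$ on the vertices of $Q_r$. The common faces of $K'$ and
$Q_r$ are exactly the faces of the tiles in $\mathcal T_r$. Put
$$Q_{r+1}=(Q_r\cup K')-\mathcal T_r,$$
and let $\mathcal T_{r+1}$ be the image of $\mathcal B$. The link of a vertex in
$Q_{r+1}$ is the connected sum of its links in $Q_r$ and in $K'$. Hence $Q_{r+1}$
is a manifold.

The complex $Q_r\cap K'$ consists of $m$ disjoint simplices, and removing facets
does not change the $2$-skeleton. Therefore $\pi_1(Q_{r+1})$ is the free product of
$\pi_1(Q_r)$, $\pi_1(K')$ and a free group of rank $m-1$. Thus the fundamental
group of $Q=Q_R$ maps onto a free group of rank $b=(R-1)(m-1)$, while $Q$ has
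$$N_0=Rd(d+1)m-2(R-1)m$$
facets. Since $d(d+1)-2=1/\ka_d$, we can choose $R$ so large that
$(b-1)/N_0>\ka_d-\ep$. Let $L$ be the largest vertex degree in $Q$.

Let $k=\lfloor N/N_0\rfloor$. The free group of rank $b$ has at least $(k!)^{b-1}$
subgroups of index $k$: let the first generator act as a fixed $k$-cycle and the
others arbitrarily, and take the stabilizer of the first point. These subgroups
give pairwise different pointed connected covers of $Q$. Their total spaces have at
most $N$ facets and vertex degrees at most $L$. A simplicial covering map onto $Q$
is determined by an ordered facet lying over a fixed ordered facet of $Q$. So, with
the base point chosen in this facet, a given complex is the total space of at most
$(d+1)!\,N$ pointed covers. For large $N$ we obtain
$$M_d(N;L)\ge\frac{(k!)^{b-1}}{(d+1)!\,N}\ge N^{(\ka_d-\ep)N}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{compare}]
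The join of an $e$-sphere $S$ with the boundary of a $(d-e)$-simplex is a
$d$-sphere with $d-e+1$ times as many facets. Since $S$ is the link of a face of
the join, a given $d$-sphere with $N$ facets arises from at most $2^{d+1}N$
isomorphism classes of spheres $S$. This proves the first inequality, and the
second one is clear.

For the third one let $s>s_{d-1}$. For a suitable $c\in(0,1)$ depending on $s$, the
function which assigns $c\,2^{-k}k^{-sk}$ to each $(d-1)$-sphere with $k$ facets is
a weight. Apply Theorem~\ref{weight} to it. Since $a(\De)\le\ka_dN+1$, every
$d$-manifold with at most $N$ facets receives weight at least
$c^{N+d}C^{-N}N^{-\ka_dN-(d+1)sN}$. Hence $m_d\le\ka_d+(d+1)s$.
\end{proof}

\subsection{Counting the pseudomanifolds}

Throughout this subsection $d\ge2$, and logarithms are taken to base $2$. Our first
lemma says that a typical face of codimension two has degree at most about
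$N^{1/d}$. It is an instance of Han's inequality \cite{Ha}. This is where we use
that a face is determined by its vertices.

\begin{lem}\label{han}
Let $\De$ be a $d$-dimensional pseudomanifold with $N$ facets. Choose a facet
uniformly at random, and then a subset $F$ of $d-1$ of its vertices uniformly at
random. Then
$$\E\log\deg F\le\frac1d\log\bigl((d+1)!\,N\bigr).$$
\end{lem}

\begin{proof}
Let $(Y_0,\dots,Y_d)$ be a uniformly random ordered facet, and let
$F=\{Y_0,\dots,Y_{d-2}\}$. The link of $F$ is a $2$-regular graph with $\deg F$
vertices. Given $Y_0,\dots,Y_{d-2}$, the vertex $Y_{d-1}$ is uniformly distributed
on this link. Hence $\E\log\deg F$ equals the conditional entropy
$H(Y_{d-1}\mid Y_0,\dots,Y_{d-2})$. The sequence $(Y_i)$ is exchangeable, so the
numbers $H(Y_i\mid Y_0,\dots,Y_{i-1})$ do not increase with $i$. The first $d$ of
them have sum $H(Y_0,\dots,Y_{d-1})\le\log((d+1)!\,N)$.
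\end{proof}

We shall describe most facets by means of two earlier neighbours. That a random
ordering leaves few vertices of a regular graph without two earlier neighbours is a
standard device in bootstrap percolation, see \cite{Re}.

\begin{proof}[Proof of Theorem~\ref{pseudoupper}]
It is enough to count the pseudomanifolds $\De$ with exactly $N$ facets. Fix an
ordering of the vertices within each facet. A \emph{slot} is a pair $(\si,v)$ with
$\si$ a facet and $v\in\si$. After the facets are numbered by a bijection $\la$
onto $\{0,\dots,N-1\}$, the slots become the elements of
$\{0,\dots,N-1\}\times\{0,\dots,d\}$. The pair $(\De,\la)$ is determined up to
isomorphism by the relation of representing the same vertex. We will encode this
relation.

\emph{Gluing.}
The dual graph of $\De$ is simple and $(d+1)$-regular. Choose a linear ordering
$\prec$ of the facets, unrelated to $\la$. The \emph{index} of a facet is the
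number of its earlier neighbours. Let $z$ and $y$ be the numbers of facets of index
$0$ and $1$, respectively. If $\si$ has index at least $1$, let $\si'$ be its
earliest neighbour. If $\si$ has index at least $2$, let $\si''$ be its second
earliest neighbour, and put $F_\si=\si\cap\si'\cap\si''$. This face has $d-1$
vertices.

To \emph{glue} two neighbouring facets means to identify their slots at the $d$
common vertices. Begin with all the slots inequivalent, and go through the facets
$\si$ in the order $\prec$. Glue $\si$ first to $\si'$ and then to $\si''$, as far
as these are defined. Call the gluing to $\si''$ \emph{short} if, just before it,
the slots of $\si$ and $\si''$ at each vertex of $F_\si$ are already equivalent.
After the last facet, glue further pairs of neighbours lying in different
components of the graph of gluings until this graph is connected. Finally, for each
vertex whose slots still form several classes, choose a slot in each class but one
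and identify it with a slot of the remaining class. We call all the operations
other than the short gluings \emph{long}.

We count the long operations by following the number of classes of slots, which is
$(d+1)N$ at the start.
\begin{itemize}
\item
Each of the $N-z$ gluings to a facet $\si'$ removes $d$ classes.
\item
Each of the $N-z-y$ gluings to a facet $\si''$ removes one class at the vertex of
$\si-\si'$, whose slot in $\si$ has not been used before. If the gluing is long,
then it removes at least one further class. If it joins two components, then it
removes $d-1$ further classes.
\item
Each gluing made after the last facet removes $d$ classes, and each final
identification removes one.
\end{itemize}
Apart from the gluings to the facets $\si'$, exactly $z-1$ gluings join two
components. Let $j$ be the number of all the remaining long operations. Then
$$(d+1)N\ge d(N-z)+(N-z-y)+(d-1)(z-1)+j,$$
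so $j\le2z+y+d-1$. The number of long operations is therefore
\begin{equation}\label{long}
(N-z)+(z-1)+j\le N+2z+y+d .
\end{equation}

\emph{The code.}
For a facet $\si$ of index at least $2$, let $k_\si$ be the least $k$ such that no
facet containing $F_\si$, other than $\si''$, has its number congruent to
$\la(\si'')$ modulo $2^k$. Clearly $k_\si\le\lceil\log N\rceil$. Store each
operation at one of the two facets involved. A short gluing is stored at $\si$, and
a final identification is stored at the facet of the chosen slot. Then at most
$2d+2$ operations are stored at each facet. For each operation the code gives its
type and the positions of the slots which it identifies. For a long operation it
also gives the number of the other facet. For a short gluing it gives instead the
positions of $F_\si$ in $\si$, the integer $k_\si$, and the residue of
$\la(\si'')$ modulo $2^{k_\si}$.

The code determines $(\De,\la)$, although it does not contain $\prec$. To decode,
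perform all the long operations. Then look for a short gluing, stored at some
$\si$, and for a facet whose number has the stored residue and which has slots
equivalent to all the $d-1$ marked slots of $\si$. Such a facet contains $F_\si$,
so it must be $\si''$, and we can perform the gluing. Repeat this as long as
possible. Every short gluing is eventually performed, because the first one in the
order $\prec$ which is still missing can be found by the definition of a short
gluing.

Put
$$W=(2z+y)\log N+\sum_\si k_\si .$$
Apart from the facet numbers and the residues, the data of a code can be chosen in
at most $(C\log N)^N$ ways. By \eqref{long}, the number of codes which arise with
$W\le W_0$ is at most
\begin{equation}\label{codes}
(C\log N)^N\,N^{N+d}\,2^{W_0}.
\end{equation}

\emph{Averaging.}
Choose $\prec$ and $\la$ independently and uniformly at random. The index of a
facet is uniformly distributed on $\{0,\dots,d+1\}$, so $\E(2z+y)=3N/(d+2)$. The
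index is independent of the relative order of the neighbours. Hence, given that
$\si$ has index at least $2$, the face $F_\si$ is uniformly distributed among the
subsets of $\si$ of size $d-1$.

Two given facets have congruent numbers modulo $2^k$ with probability at most
$\lfloor(N-1)/2^k\rfloor/(N-1)\le2^{-k}$. For a fixed ordering $\prec$ it follows
that
$$\E k_\si\le\sum_{k\ge0}\min\{1,2^{-k}\deg F_\si\}\le\log\deg F_\si+3 .$$
A facet has index at least $2$ with probability $d/(d+2)$. So Lemma~\ref{han} gives
$$
\E W\le\frac{3N}{d+2}\log N+\frac{dN}{d+2}\cdot\frac{\log N}{d}+CN
=\frac{4N}{d+2}\log N+CN .
$$
Let $W_0$ be $1+1/N$ times the right side. By Markov's inequality, $W\le W_0$ holds
with probability at least $1/(N+1)$. Hence at least $N!/(N+1)$ numberings $\la$
admit an ordering $\prec$ with $W\le W_0$. Numberings with the same code differ by
an automorphism of $\De$. Thus each isomorphism class accounts for at least
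$$\frac{N!}{(N+1)\,(d+1)!\,N}\ge C^{-N}N^N$$
of the codes counted in \eqref{codes}, and different classes have different codes.
Since $2^{W_0}\le C^NN^{4N/(d+2)}$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pseudolower}]
Fix $r\ge2$, and put $n=\lfloor N/d\rfloor$ and $q=\lceil n/r\rceil$. Colour the
vertices of $K_n$ one after the other with $q$ colours. When colouring $v$, avoid
\begin{itemize}
\item the colours which have been used $2r$ times,
\item the colours of the vertices at distance at most $2$ from $v$ in the graph of
$K_n$, and
\item the colours of the neighbours of any vertex which has the same colour as a
neighbour of $v$.
\end{itemize}
The first condition excludes at most $q/2$ colours. The other two exclude a number
of colours bounded in terms of $r$ and $d$. So for large $n$ we obtain at least
$(q/3)^n$ colourings.

In each of them adjacent vertices have different colours, and different edges have
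different pairs of colours. Therefore the colouring is injective on each face and
on the set of faces of positive dimension. Since $d\ge2$, its image is a
pseudomanifold with the same dual graph as $K_n$. The colouring is determined by
this image and by the image of one ordered facet. An isomorphism class contains at
most $q!$ of the images. Hence
$$P_d(N)\ge\frac{(q/3)^n}{q!\,(d+1)!\,N}=N^{(1-1/r)N/d-o(N)},$$
and $r$ can be taken arbitrarily large.
\end{proof}

\subsection{Proofs of the remaining theorems of the introduction}

\begin{proof}[Proof of Theorem~\ref{intro1}]
The formula for $M_d(N;L)$ follows from Proposition~\ref{lower} and the case
$\de=0$ of Theorem~\ref{upper}. For fixed $\de>0$, the same two statements show
that the manifolds with $D\ge\de N$ form a fraction at most
$N^{-(\ka_d\de-o(1))N}$ of the total. By definition $f_0\le D$ and
$X\le(2d+2)D$, and then \eqref{defect} gives $a\ge\ka_d(N-2D)$. By
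Proposition~\ref{betti},
$$\ka_dN-(2d+3)D\le a-X\le b_1(\De)\le\ka_dN+1 .$$
It remains to take $\de=\ep/(2d+3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro3}]
If (1) holds, then Proposition~\ref{compare} gives $m_d\le\ka_d$ for $d\ge4$.
Together with Proposition~\ref{lower} this proves (2). Statement (2) implies (3)
because $d\ka_d$ tends to $0$. Finally, Proposition~\ref{compare} gives
$s_e\le d\,m_d$ whenever $3\le e<d$, so (3) implies (1).
\end{proof}

\end{document}
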